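\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,braket,cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ab}{\bm{a}}
\newcommand{\mm}{\bm{m}}
\newcommand{\ww}{\bm{w}}
\newcommand{\tth}{\bm{\theta}}
\newcommand{\Rx}{\mathtt{R}_{\mathrm{x}}}
\newcommand{\Rz}{\mathtt{R}_{\mathrm{z}}}
\newcommand{\Ug}{\mathtt{U}}
\newcommand{\Vg}{\mathtt{V}}
\newcommand{\Gg}{\mathtt{G}}
\newcommand{\Wg}{\mathtt{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
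\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Error Bounds for Quantum Neural Networks\\ with One Qubit and Logarithmically Many Shots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Error bounds for quantum neural networks specify which resources suffice to approximate a given class of functions. For functions on $\RR^d$ whose Fourier transform has $L^1$-norm at most $R$, Gonon and Jacquier obtained mean-square accuracy $\varepsilon$ with $\mathcal{O}(dR^2\varepsilon^{-2})$ weights, $\mathcal{O}(\log(R/\varepsilon))$ qubits and $\mathcal{O}(R^2\varepsilon^{-2})$ shots. We obtain the same accuracy, measurement noise included, with one qubit and $\log_2(R/\varepsilon)+\mathcal{O}(1)$ shots. For any fixed $\eta>0$ and small $\varepsilon$, the network has at most $(1+\eta)dR^2\varepsilon^{-2}$ weights and uses $\mathcal{O}(dR^2\varepsilon^{-2})$ gates over all shots. We also prove matching lower bounds. In particular, over circuits of arbitrary width and depth, the least possible number of weights is $(1+o(1))\,dR^2\varepsilon^{-2}$.
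\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} approximation theory of neural networks began with density theorems such as those of Cybenko~\cite{Cybenko} and Hornik~\cite{Hornik}. Jones~\cite{Jones} and Barron~\cite{Barron} made it quantitative: under integrability conditions on the Fourier transform of the target, $n$ neurons give an error of order $n^{-1/2}$ in every dimension. The underlying sampling argument is due to Maurey~\cite{Pisier}. Faster rates hold under additional smoothness~\cite{SiegelXu}.

The theory of parameterised quantum circuits has taken a similar course. Density theorems were proved in~\cite{PS20,PS21,Schuld,PS24}, and it is known from~\cite{PS21,PS24} that one qubit is enough for density. Rates for H\"older and Sobolev classes, which worsen with the dimension, can be found in~\cite{Yu,Tang}. A dimension-free rate was obtained by Gonon and Jacquier~\cite{GJ}. Let $\Ff_R$ be the set of continuous, integrable $f\colon\RR^d\to\RR$ with $\|\widehat f\|_{L^1}\le R$, where $\widehat f(\bm\xi)=\int \E^{-2\pi\I\xx\cdot\bm\xi}f(\xx)\D\xx$. Their circuit has $(d+2)n$ weights and $\lceil\log_2(4n)\rceil$ qubits, and it approximates any $f\in\Ff_R$ to within $R/\sqrt n$ in $L^2(\mu)$, for any probability measure $\mu$~\cite[Theorem~II.4]{GJ}. When the output is estimated from $S$ shots, their bound becomes
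\begin{equation}\label{eq:GJ}
\frac{R}{\sqrt n}+\frac{4R}{\sqrt S}.
\end{equation}
The theorem has since been extended to recurrent networks~\cite{GMO}, to physics-informed networks~\cite{Gupta} and to noisy hardware~\cite{GJM}, still with logarithmically many qubits. Seo~\cite{Seo} proposed amplitude estimation as a way to save shots in quantum neural networks. Applied to the circuit of~\cite{GJ} at accuracy $\varepsilon$, it calls that circuit on the order of $R/\varepsilon$ times, which amounts to order $dR^3\varepsilon^{-3}$ gates.

To our knowledge, it has remained open which of these resources are necessary. Lower bounds are available for Lipschitz and smooth targets~\cite{Zhao,Senge} and for the simulation of trainable encodings by fixed ones~\cite{LiuPira}. We know of none for $\Ff_R$ and circuits with trainable, unbounded frequencies. This article determines the optimal numbers of weights, gates and measured bits for that class. Throughout, we write $\rho:=R/\varepsilon$.

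Our first contribution is a fixed one-qubit circuit that attains the bound $R/\sqrt n$ with $(d+1)n$ weights and $\mathcal{O}(dn)$ rotations (Theorem~\ref{thm:one}). The second is a readout under which~\eqref{eq:GJ} improves to
\begin{equation}\label{eq:new}
\frac{R}{\sqrt n}+\frac{5R}{2^{S}},
\end{equation}
again on one qubit, and with $\mathcal{O}(d4^S)$ gates in all shots together (Theorem~\ref{thm:shots}). The number of shots thus falls exponentially, and the total number of gates falls from order $d\rho^4$ to order $d\rho^2$. The third contribution is a converse: a circuit of any width and depth needs $(1-o(1))d\rho^2$ weights, and as many encoding gates (Theorem~\ref{thm:lower}). Our construction is therefore optimal in the number of weights, including the leading constant. Table~\ref{tab:summary} gives an overview.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Resources for accuracy $\varepsilon=R/\rho$ on $\Ff_R$, shot noise included ($\eta>0$ fixed, $\rho\to\infty$)}
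\label{tab:summary}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Qubits & Shots & Weights & Encoding gates over all shots\\
\hline
Bound~\eqref{eq:GJ} of \cite{GJ} & $2\log_2\rho+\mathcal{O}(1)$ & $\mathcal{O}(\rho^2)$ & $(1+\eta)(d+2)\rho^2$ & $\mathcal{O}(d\rho^4)$\\
Corollary~\ref{cor:resources} & $1$ & $\log_2\rho+\mathcal{O}(1)$ & $(1+\eta)d\rho^2$ & $\mathcal{O}(d\rho^2)$\\
Corollary~\ref{cor:resources} & $\log_2\rho+\mathcal{O}(1)$ & $1$ & $(1+\eta)d\rho^2$ & $\mathcal{O}(d\rho^2)$\\
\hline
Necessary (Section~\ref{sec:lower}) & \multicolumn{2}{c|}{qubits $\times$ shots $\ge\log_2\rho-1$} & $(1-o(1))d\rho^2$ & $(1-o(1))d\rho^2$\\
\hline
\end{tabular}
\end{table}

The upper bounds draw on several known ideas. Frequencies are sampled as in~\cite{Jones,Barron,GJ}, and the sample mean is shrunk by the factor of Hodges and Lehmann~\cite{HL}. Multiplying small sampled rotations is the principle of Campbell's random compiler~\cite{Campbell}, which has been combined with phase estimation at cost of order $\varepsilon^{-2}$~\cite{Wan,Guenther}. The readout uses quantum signal processing~\cite{Low,Motlagh}. This technique has served before to compute majorities on one qubit~\cite{Maslov} and to locate a phase by bisection~\cite{Martyn,Dong}. Our part is to combine these tools, without ancillas, in such a way that only $\mathcal{O}(1)$ measured bits are wasted and the leading constant in the number of weights is preserved. The lower bound rests on a reduction from circuits to a statistical problem, namely estimating the bias of a coin from parities of its tosses.

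Section~\ref{sec:one} presents the one-qubit circuit and Section~\ref{sec:shots} the readout. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:conclusion} some closing remarks. The proofs are given in Section~\ref{sec:proofs}.

\section{Approximation error bounds for one-qubit circuits}\label{sec:one}

In this section the output is computed from exact probabilities, as in~\cite[Theorem~II.4]{GJ}. We first build the circuit and then state its error bound. Table~\ref{tab:notation} lists the recurring symbols.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Notation for Sections~\ref{sec:one} and~\ref{sec:shots}}
\label{tab:notation}
\begin{tabular}{|c|c|c|}
\hline
Symbol & Meaning & Definition\\
\hline
$n$, $Q$ & numbers of frequency vectors and of phases & Section~\ref{subsec:circuit}\\
$y_N$ & mean of $N$ cosine features & \eqref{eq:yN}\\
$\Ug_{N,t}$ & one-qubit circuit close to $\Rx(ty_N)$ & \eqref{eq:U}\\
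$f_{\tth}$ & output computed from exact probabilities & Definition~\ref{def:one}\\
$\widetilde f_{\tth}$ & output computed from $m$ measured bits & Definition~\ref{def:shots}\\
$\Ww_R$ & real Fourier transforms of measures of mass at most $R$ & \eqref{eq:W}\\
\hline
\end{tabular}
\end{table}

\subsection{Construction of a one-qubit variational circuit}\label{subsec:circuit}

Let $\mathtt X,\mathtt Y,\mathtt Z$ be the Pauli matrices, $\Rx(\alpha):=\E^{-\I\alpha\mathtt X/2}$ and $\Rz(\alpha):=\E^{-\I\alpha\mathtt Z/2}$. Fix $n\in\NN$ and a divisor $Q$ of $n$. The weights are
\[
\tth=(\ab^1,\dots,\ab^n,b^1,\dots,b^Q)\in(\RR^d)^n\times\RR^Q=\RR^{dn+Q}.
\]
We extend them periodically by $\ab^{i+n}:=\ab^i$ and $b^{i+Q}:=b^i$. For $\xx\in\RR^d$ and $N\in\NN$, put
\begin{equation}\label{eq:yN}
l^i(\xx):=b^i+\ab^i\cdot\xx,\qquad y_N(\xx):=\frac1N\sum_{i=1}^N\cos l^i(\xx).
\end{equation}
The building block of the circuit is
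\[
\Gg(l,\delta):=\Rz(l)\,\Rx(\tfrac\delta4)\,\Rz(-2l)\,\Rx(\tfrac\delta2)\,\Rz(2l)\,\Rx(\tfrac\delta4)\,\Rz(-l),
\]
and for $t>0$ we set
\begin{equation}\label{eq:U}
\Ug_{N,t}(\tth,\xx):=\Gg\big(l^N(\xx),t/N\big)\cdots\Gg\big(l^1(\xx),t/N\big).
\end{equation}
Each factor $\Rz(c\,l^i(\xx))$ is implemented as $\Rz(cb^i)\Rz(ca^i_1x_1)\cdots\Rz(ca^i_dx_d)$. Hence $\Ug_{N,t}$ consists of $(4d+7)N$ rotations, and the input enters only through rotation angles proportional to a single coordinate. Lemma~\ref{lem:product} shows that $\Ug_{N,t}$ is close to $\Rx(ty_N)$.

\begin{definition}\label{def:one}
Let $R>0$ and $K\ge1$, and put $\gamma:=\arcsin(1/K)$ and $\lambda:=\sqrt n/(1+\sqrt n)$. Let $\PP_1(\tth,\xx)$ be the probability of outcome $1$ when $\Rx(-\pi/2)\,\Ug_{n,\gamma\lambda}(\tth,\xx)\ket0$ is measured. The network output is
\[
f_{\tth}(\xx):=KR\,\big(1-2\PP_1(\tth,\xx)\big).
\]
\end{definition}

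\subsection{Approximation error bound}

Our upper bounds hold on the class
\begin{equation}\label{eq:W}
\Ww_R:=\Big\{f\colon\RR^d\to\RR\;:\;f(\xx)=\int\E^{\I\ab\cdot\xx}\nu(\D\ab)\text{ for a complex measure $\nu$ with }|\nu|(\RR^d)\le R\Big\},
\end{equation}
which contains $\Ff_R$ by Fourier inversion. The letter $\mu$ always denotes a probability measure on $\RR^d$, and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

\begin{theorem}\label{thm:one}
For every $\mu$ and every $f\in\Ww_R$ there is $\tth\in\RR^{dn+Q}$ with
\[
\|f-f_{\tth}\|_\mu\le\frac{(1+K^{-2})R}{1+\sqrt n}+\frac{3R}{Q}\mathbf 1_{\{Q<n\}}.
\]
For $Q=n$, the right-hand side equals $R/\sqrt n$ if $K=n^{1/4}$ and is less than $2R/\sqrt n$ if $K=1$.
\end{theorem}

The proof is in Section~\ref{subsec:proofone}. With $R=\|\widehat f\|_{L^1}$, $Q=n$ and $K=n^{1/4}$, the theorem gives exactly the error bound of~\cite[Theorem~II.4]{GJ}, for every $n$, on one qubit and with fewer weights.

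\begin{remark}
If $\PP_1$ is estimated by averaging, the factor $K$ multiplies the shot noise. The choice $K=1$ keeps the output range $[-R,R]$ of~\cite{GJ} and costs at most a factor $2$ in the error. One could also save qubits in~\cite{GJ} by drawing the block index classically at each shot. Either way, averaging takes on the order of $\rho^2$ shots. The advantage of~\eqref{eq:U} is that it stores the whole sum $y_N$ in one rotation angle, which can be magnified before it is measured.
\end{remark}

\section{Variational quantum circuits with logarithmically many shots}\label{sec:shots}

We now drop the assumption that probabilities are known. Each shot will nearly halve an interval that contains $y_n(\xx)$. The early, coarse decisions use only a fraction of the features, and this keeps the total number of gates small.

\subsection{Construction of the readout}

Fix $m\in\NN$, let $Q:=2^m$ and let $n$ be a multiple of $Q$. For $j=1,\dots,m$ define
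\begin{equation}\label{eq:schedule}
\kappa_j:=\frac1{(j+1)^{2}},\qquad k_j:=40(j+1)^5,\qquad N_j:=k_j\max\{4^{m-j},2^m\},\qquad h_m:=1,\quad h_{j-1}:=\frac{1+\kappa_j}{2}h_j.
\end{equation}
Let $F_j(\alpha):=\EE[\sgn(\xi_1+\dots+\xi_{k_j})]$, where the $\xi_i\in\{-1,1\}$ are independent with mean $\sin\alpha$ and $\sgn0:=0$. This is a trigonometric polynomial of degree at most $k_j$ with values in $[-1,1]$. By Lemma~\ref{lem:qsp}, there are fixed one-qubit gates $\Vg_{j,0},\dots,\Vg_{j,k_j}$ such that the state
\begin{equation}\label{eq:qsp}
\Vg_{j,k_j}\Wg\,\Vg_{j,k_j-1}\cdots\Vg_{j,1}\Wg\,\Vg_{j,0}\ket0
\end{equation}
yields outcome $0$ with probability $(1+F_j(\alpha))/2$ whenever $\Wg=\Rx(\alpha)$.

\begin{definition}\label{def:shots}
Start from $c_m:=0$. For $j=m,m-1,\dots,1$, prepare~\eqref{eq:qsp} with
\[
\Wg=\Rx(-c_j/h_j)\,\Ug_{N_j,1/h_j}(\tth,\xx)
\]
and measure it once. Let $s_j:=1$ for outcome $0$ and $s_j:=-1$ for outcome $1$, and set $c_{j-1}:=c_j+s_j(h_j-h_{j-1})$. The network output is the random variable $\widetilde f_{\tth}(\xx):=Rc_0$.
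\end{definition}

The only trainable quantity is $\tth$. The classical controller adjusts a single angle between shots, and its update rule depends only on the measured bits.

\subsection{Approximation error bound including shot noise}

Below, $\EE$ refers to the measurement outcomes.

\begin{theorem}\label{thm:shots}
For every $\mu$ and every $f\in\Ww_R$ there is $\tth\in\RR^{dn+2^m}$ with
\begin{equation}\label{eq:rms}
\left(\int_{\RR^d}\EE\big|f(\xx)-\widetilde f_{\tth}(\xx)\big|^2\mu(\D\xx)\right)^{1/2}\le\frac R{\sqrt n}+\frac{5R}{2^m}.
\end{equation}
The $m$ shots together use at most $C_0d\,4^m$ one-qubit gates, where $C_0$ is an absolute constant. For any $q\in\{1,\dots,m\}$, an output with the same law is obtained from $\lceil m/q\rceil$ shots on $q$ qubits, with at most $C_0d\,4^m$ one- and two-qubit gates in total.
\end{theorem}

\begin{corollary}\label{cor:resources}
Let $\eta\in(0,1]$ and $\rho=R/\varepsilon\ge240\eta^{-2}$. One can choose $m\le\log_2(\rho/\eta)+6$ and $n$ such that the right-hand side of~\eqref{eq:rms} is at most $\varepsilon$, the number of weights is at most $(1+\eta)d\rho^2$, and the total number of gates is at most $3600\,C_0\,d\rho^2\eta^{-2}$.
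\end{corollary}

Both statements are proved in Section~\ref{subsec:proofshots}. The case $q=1$ is~\eqref{eq:new}. The case $q=m$ involves no adaptivity: it is one unitary circuit, measured once, on asymptotically half as many qubits as in~\cite{GJ}.

\begin{remark}
The schedule~\eqref{eq:schedule} was chosen to keep the proof short, and the resulting $C_0$ is very large. The gain in the gate count is therefore asymptotic. The bounds on the error and on the numbers of weights, qubits and shots do not involve $C_0$.
\end{remark}

\section{Lower bounds for general variational quantum circuits}\label{sec:lower}

\subsection{The class of circuits}

\begin{definition}\label{def:general}
A \emph{variational circuit} with parameter set $\Theta$ acts on finitely many qubits, initially in the state $\ket{0\cdots0}$, by a fixed finite sequence of gates of the following kinds:
\begin{itemize}
\item[(i)] unitaries that depend arbitrarily on $\tth\in\Theta$, but not on $\xx$;
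\item[(ii)] unitaries that depend measurably on $\xx$, but not on $\tth$;
\item[(iii)] \emph{trainable encodings} $\exp(-\I\,w_e(\tth)\,x_{j_e}\mathtt H_e)$, $e=1,\dots,E$, with a fixed Hermitian matrix $\mathtt H_e$, a fixed coordinate $j_e$ and a function $w_e\colon\Theta\to\RR$.
\end{itemize}
The qubits are then measured. The output is a real function of $\tth$ and the outcome, bounded uniformly in both, and $g_{\tth}(\xx)$ denotes its expectation. The \emph{frequency dimension} $D$ is the dimension of the span of $\{(w_e(\tth))_{e\le E}:\tth\in\Theta\}$. We say that the circuit \emph{has $W$ weights} if $\Theta\subset\RR^W$ and every $w_e$ is linear.
\end{definition}

We always have $D\le E$, and $D\le W$ for a circuit with $W$ weights. There is no restriction on width, depth or locality, on the size of the weights, or on how often a weight is reused. Gates of kind (ii) allow any fixed nonlinear feature map. The definition covers the circuit of~\cite{GJ} and those of Sections~\ref{sec:one} and~\ref{sec:shots}.

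It also covers protocols with finitely many, possibly adaptive, shots. Indeed, measurements can be deferred, and a controlled trainable encoding is again of kind (iii). In that case $E$ counts the encodings in all shots and all branches. By Jensen's inequality, a lower bound on $\|f-g_{\tth}\|_\mu$ is also a lower bound on the error with shot noise.

\subsection{Lower bounds on weights, gates and shots}

\begin{theorem}\label{thm:lower}
Consider a variational circuit of frequency dimension $D$, and let $r:=\max\{1,\lfloor D/d\rfloor\}$.
\begin{itemize}
\item[(a)] For every absolutely continuous $\mu$,
\[
\sup_{f\in\Ff_R}\ \inf_{\tth\in\Theta}\|f-g_{\tth}\|_\mu^2\ge\frac{R^2}{8r}.
\]
\item[(b)] There is an absolute constant $C_1$ such that, if $r\ge2$,
\[
\sup_\mu\ \sup_{f\in\Ff_R}\ \inf_{\tth\in\Theta}\|f-g_{\tth}\|_\mu^2\ge\Big(1-\frac{C_1}{\ln r}\Big)\frac{R^2}{r},
\]
where $\mu$ ranges over the measures on $[0,1]^d$ with a smooth positive density.
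\end{itemize}
\end{theorem}

Let $W^*(d,R,\varepsilon)$ be the least $W$ for which some variational circuit with $W$ weights satisfies
\begin{equation}\label{eq:accurate}
\sup_\mu\ \sup_{f\in\Ff_R}\ \inf_{\tth}\|f-g_{\tth}\|_\mu\le\varepsilon.
\end{equation}
This is the guarantee given in~\cite{GJ}: the weights may depend on $f$ and $\mu$, but the architecture may not.

\begin{corollary}\label{cor:sharp}
For all $d\in\NN$ and $\rho=R/\varepsilon\ge256$,
\[
\Big(1-\frac{C_1}{\ln\rho}\Big)d\rho^2\le W^*(d,R,\varepsilon)\le\Big(1+\frac{16}{\sqrt\rho}\Big)d\rho^2.
\]
The upper bound is achieved on one qubit. The lower bound also holds for the number $E$ of trainable encodings in any variational circuit satisfying~\eqref{eq:accurate}, whether or not the $w_e$ are linear.
\end{corollary}

The number of shots is optimal for a simpler reason, familiar from scalar quantisation.

\begin{proposition}\label{prop:bits}
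Suppose that the output of a network is a function of $\tth$ and of the outcomes of $S$ shots on $q$ qubits. If for all $\mu$ and $f\in\Ff_R$ some $\tth$ achieves error at most $\varepsilon$, measured as in~\eqref{eq:rms}, then $qS\ge\log_2(\rho/\sqrt3)$.
\end{proposition}

These results are proved in Sections~\ref{subsec:prooflower} and~\ref{subsec:proofrest}.

\subsection{Comparison with classical cosine networks}

It was pointed out in~\cite{GJM} that classical networks with $n$ cosine neurons also attain the error $R/\sqrt n$ on $\Ff_R$. A quantum circuit might have been expected to do better, since $n$ trainable frequency vectors can generate exponentially many Fourier modes. Theorem~\ref{thm:lower}(b) rules this out. In the worst case over $f\in\Ff_R$ and $\mu$, a circuit with $dn$ weights cannot asymptotically improve on the classical error $R/\sqrt n$ by any constant factor. The theorem says nothing about smaller function classes.

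\section{Conclusion}\label{sec:conclusion}

We have determined the cost of approximating functions with integrable Fourier transform by quantum neural networks. The optimal number of weights is $(1+o(1))dR^2\varepsilon^{-2}$, the optimal number of gates has the same order, and the optimal product of qubits and shots is $\log_2(R/\varepsilon)+\mathcal{O}(1)$. For each fixed $\eta>0$, a single qubit meets the last two bounds while exceeding the first by a factor of at most $1+\eta$.

The results concern noiseless circuits and the existence of good weights. Our circuits are deep, and we have not studied their training or their behaviour under hardware noise. We also leave open the second-order term in Corollary~\ref{cor:sharp}.

\section{Proofs}\label{sec:proofs}

We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $Y_i\in[-1,1]$ are independent, $v_i\in\RR$ and $z>0$, then $\PP(\sum_iv_i(Y_i-\EE Y_i)\ge z)\le\exp(-z^2/(2\sum_iv_i^2))$. Matrix norms are operator norms.

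\subsection{Proof of Theorem~\ref{thm:one}}\label{subsec:proofone}

The first lemma identifies the action of the circuit, and the second provides random weights.

\begin{lemma}\label{lem:product}
For all $\tth$, $\xx$, $N$ and $t>0$, we have $\big\|\Ug_{N,t}(\tth,\xx)-\Rx(t\,y_N(\xx))\big\|\le t^3/(24N^2)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\mathtt A_\pm:=-\frac{\I\delta}4(\mathtt X\cos l\pm\mathtt Y\sin l)$. Since $\Rz(\pm l)\mathtt X\Rz(\mp l)=\mathtt X\cos l\pm\mathtt Y\sin l$,
\[
\Gg(l,\delta)=\E^{\mathtt A_+/2}\E^{\mathtt A_-}\E^{\mathtt A_+/2},\qquad \Rx(\delta\cos l)=\E^{\mathtt A_++\mathtt A_-}.
\]
This is Strang's splitting~\cite{Strang}. The maps $s\mapsto\E^{s\mathtt A_+/2}\E^{s\mathtt A_-}\E^{s\mathtt A_+/2}$ and $s\mapsto\E^{s(\mathtt A_++\mathtt A_-)}$ agree to second order at $s=0$. All the exponentials are unitary, so both third derivatives have norm at most $(\|\mathtt A_+\|+\|\mathtt A_-\|)^3=\delta^3/8$. Taylor's formula gives $\|\Gg(l,\delta)-\Rx(\delta\cos l)\|\le\delta^3/24$. The distance between two products of unitaries is at most the sum of the distances between their factors. Taking $\delta=t/N$ proves the claim.
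\end{proof}

\begin{lemma}\label{lem:sample}
Let $f\in\Ww_R$. There are a random $\tth\in\RR^{dn+Q}$ and a deterministic function $\bar y$ such that, at every $\xx\in\RR^d$:
\begin{itemize}
\item[(a)] $|f/R-\bar y|\le\frac{\pi}{2Q}\mathbf 1_{\{Q<n\}}$;
\item[(b)] $\EE(y_n-\bar y)^2\le1/n$ and $\EE(\lambda y_n-\bar y)^2\le(1+\sqrt n)^{-2}$;
\item[(c)] $\PP(|y_N-y_n|>z)\le2\E^{-Nz^2/2}$ for every multiple $N$ of $Q$ and every $z>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu(\D\ab)=\E^{\I b(\ab)}|\nu|(\D\ab)$ in~\eqref{eq:W}, with $b(\ab)\in[-\pi,\pi]$. As $f$ is real, $f(\xx)=\int\cos(b(\ab)+\ab\cdot\xx)|\nu|(\D\ab)$. Assign the missing mass $R-|\nu|(\RR^d)$ to the pair $(\ab,b)=(0,\pi/2)$, whose cosine vanishes. This gives a random pair $(\bm A,B)$ with
\[
f(\xx)=R\,\EE\cos(B+\bm A\cdot\xx).
\]
Changing both signs when $B<0$, we may assume that $B\in[0,\pi]$.

If $Q=n$, let the pairs $(\ab^i,b^i)$, $i\le n$, be independent copies of $(\bm A,B)$, and put $\bar y:=f/R$.

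If $Q<n$, realise $B$ as $\beta(U)$, where $U$ is uniform on $(0,1]$ and $\beta\colon[0,1]\to[0,\pi]$ is nondecreasing, and draw $\bm A$ from its conditional law given $B$. The index $J:=\lceil QU\rceil$ is uniform on $\{1,\dots,Q\}$. Let $b^u$ be the midpoint of $[\beta(\frac{u-1}Q),\beta(\frac uQ)]$. These intervals have total length at most $\pi$, so $\EE|B-b^J|\le\pi/(2Q)$. Hence $\bar y(\xx):=\EE\cos(b^J+\bm A\cdot\xx)$ satisfies (a). Draw $\ab^1,\dots,\ab^n$ independently, with $\ab^i$ distributed as $\bm A$ given $J\equiv i\pmod Q$.

In both cases the variables $Y_i:=\cos l^i(\xx)$, $i\le n$, are independent. Because $Q$ divides $n$, we have $\EE y_N=\bar y$ whenever $Q$ divides $N$. By Jensen's inequality,
\[
\Var(y_n)\le\frac1{n^2}\sum_{i=1}^n\big(1-(\EE Y_i)^2\big)\le\frac{1-\bar y^2}{n}.
\]
Therefore $\EE(\lambda y_n-\bar y)^2\le\lambda^2(1-\bar y^2)/n+(1-\lambda)^2\bar y^2=(1+\sqrt n)^{-2}$, which proves (b).

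For (c), let $n_i$ be the number of integers in $\{1,\dots,N\}$ that are congruent to $i$ modulo $n$. The variable $y_N-y_n$ is centred and equals $\sum_{i\le n}v_iY_i$ with $v_i=n_i/N-1/n$. If $s$ is the remainder of $N$ modulo $n$, then $\sum_iv_i^2=s(1-s/n)/N^2\le1/N$. Hoeffding's inequality gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
On $[-1,1]$ we have $\arcsin z=z+\sum_{k\ge3}\alpha_kz^k$, where $\alpha_k\ge0$ and $\sum_{k\ge3}\alpha_k=\frac\pi2-1$. It follows that
\begin{equation}\label{eq:Kgamma}
K\gamma\le1+\big(\tfrac\pi2-1\big)K^{-2}\le\tfrac\pi2.
\end{equation}
Products of functions correspond to convolutions of measures, and total variation is submultiplicative under convolution. The same series therefore shows that $g:=\arcsin(f/(KR))$ belongs to $\Ww_\gamma$. Apply Lemma~\ref{lem:sample} to $g$, with $\gamma$ in place of $R$.

The expectation of $\mathtt Z$ in the state $\Rx(\alpha-\pi/2)\ket0$ is $\sin\alpha$. For two unit vectors, the expectations of $\mathtt Z$ differ by at most twice their distance. Lemma~\ref{lem:product} thus yields $|1-2\PP_1-\sin(\gamma\lambda y_n)|\le(\gamma\lambda)^3/(12n^2)$. Since $f=KR\sin g$,
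\[
\frac{|f-f_{\tth}|}R\le K\gamma\,|\lambda y_n-\bar y|+K\gamma\,\Big|\bar y-\frac g\gamma\Big|+\frac{K\gamma^3\lambda^3}{12n^2}.
\]
Moreover $K\gamma^3\le(\pi/2)^3K^{-2}$ and $\lambda^3/n^2=n^{-1/2}(1+\sqrt n)^{-3}\le1/(4(1+\sqrt n))$. Minkowski's inequality, Lemma~\ref{lem:sample} and~\eqref{eq:Kgamma} now give
\[
\frac{\big(\EE\|f-f_{\tth}\|_\mu^2\big)^{1/2}}R\le\frac{1+\big(\frac\pi2-1+\frac{\pi^3}{384}\big)K^{-2}}{1+\sqrt n}+\frac{\pi^2}{4Q}\mathbf 1_{\{Q<n\}}.
\]
As $\frac\pi2-1+\frac{\pi^3}{384}<1$ and $\frac{\pi^2}4<3$, some realisation of $\tth$ satisfies the asserted bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shots} and Corollary~\ref{cor:resources}}\label{subsec:proofshots}

The next lemma is a known form of quantum signal processing~\cite{Motlagh}. We include its short proof.

\begin{lemma}\label{lem:qsp}
Let $F\colon\RR\to[-1,1]$ be a trigonometric polynomial of degree at most $k$. There are one-qubit unitaries $\Vg_0,\dots,\Vg_k$ such that $|\bra0\Vg_k\Rx(\alpha)\Vg_{k-1}\cdots\Rx(\alpha)\Vg_0\ket0|^2=(1+F(\alpha))/2$ for all $\alpha$.
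\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem there are polynomials $P_\pm$ of degree at most $k$ with $|P_\pm(\E^{\I\alpha})|^2=(1\pm F(\alpha))/2$. The vector $v(z):=(P_+(z),P_-(z))^\top=\sum_{i=0}^kv_iz^i$ has norm one on $|z|=1$. If $k\ge1$, the coefficient of $z^k$ in $\|v(z)\|^2$ vanishes, so $v_0\perp v_k$. Choose a unitary $\Vg$ such that $\Vg^\dagger v_0$ is a multiple of $\ket0$ and $\Vg^\dagger v_k$ is a multiple of $\ket1$. Then $v(z)=\Vg\operatorname{diag}(1,z)\widetilde v(z)$, where $\widetilde v$ has degree at most $k-1$ and norm one on the circle. After $k$ such steps a constant unit vector remains. Finally, $\operatorname{diag}(1,\E^{\I\alpha})$ equals $\Rx(\alpha)$ up to a global phase and conjugation by the Hadamard gate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shots}]
Since $\prod_{j\ge1}(1+\kappa_j)\le\exp(\pi^2/6-1)<2$, we have
\begin{equation}\label{eq:h}
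2^{j-m}\le h_j\le2^{j+1-m},\qquad j=0,\dots,m.
\end{equation}
Draw $\tth$ as in Lemma~\ref{lem:sample}, fix $\xx$ and write $y:=y_n(\xx)$. In this proof, probabilities and expectations refer to both $\tth$ and the outcomes.

\emph{Step 1: nested intervals.} Let $I_j:=[c_j-h_j,c_j+h_j]$, so that $y\in I_m=[-1,1]$. The update rule gives
\[
I_{j-1}=[c_j-\kappa_jh_j,\;c_j+h_j]\ \text{ if }s_j=1,\qquad I_{j-1}=[c_j-h_j,\;c_j+\kappa_jh_j]\ \text{ if }s_j=-1.
\]
The intervals are therefore nested, and all of them contain $c_0$. Let $\mathcal E_j:=\{y\in I_j\setminus I_{j-1}\}$. On $\mathcal E_j$ we have $|c_0-y|\le2h_j$, and outside all these events $|c_0-y|\le h_0$. By~\eqref{eq:h},
\begin{equation}\label{eq:mse}
\EE(c_0-y)^2\le4^{-m}\Big(4+16\sum_{j=1}^m4^j\,\PP(\mathcal E_j)\Big).
\end{equation}

\emph{Step 2: the probability of $\mathcal E_j$.} The number $N_j$ is a multiple of $Q=2^m$, and $N_jh_j^2\ge k_j$. Lemma~\ref{lem:sample}(c) gives
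\[
\PP\big(|y_{N_j}-y|>\kappa_jh_j/2\big)\le2\E^{-k_j\kappa_j^2/8}=2\E^{-5(j+1)}.
\]
Now condition on $\tth$ and on the earlier outcomes, and suppose that $|y_{N_j}-y|\le\kappa_jh_j/2$. The event $\mathcal E_j$ can occur only if $\kappa_jh_j<|y-c_j|\le h_j$, and it then requires $s_j\ne\sgn(y-c_j)$. In that situation $\alpha:=(y_{N_j}-c_j)/h_j$ has the sign of $y-c_j$ and satisfies
\[
\kappa_j/2\le|\alpha|\le1+\kappa_j/2<\pi/2,\qquad\text{so that}\qquad|\sin\alpha|\ge\kappa_j/\pi.
\]
If $\Wg$ were exactly $\Rx(\alpha)$, the definition of $F_j$ and Hoeffding's inequality would bound the probability of the wrong sign by $\exp(-k_j\kappa_j^2/(2\pi^2))\le\E^{-2(j+1)}$. By Lemma~\ref{lem:product}, the bounds~\eqref{eq:h} and $N_j^2\ge k_j^2\,4^{m-j}2^m$, the actual state~\eqref{eq:qsp} lies within distance
\[
\frac{k_j}{24h_j^3N_j^2}\le\frac{2^{-j}}{24k_j}
\]
of this ideal state. The amplitude of the wrong outcome therefore has modulus at most $\E^{-(j+1)}+2^{-j}/(24k_j)$. Using $(u+v)^2\le\frac32u^2+3v^2$, we obtain
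\[
\PP(\mathcal E_j)\le2\E^{-5(j+1)}+\tfrac32\E^{-2(j+1)}+\frac{3\cdot4^{-j}}{(24k_j)^2}.
\]

\emph{Step 3: the error.} Multiplied by $4^j$ and summed over $j\ge1$, these three terms contribute less than $0.001$, $0.24$ and $0.001$ respectively. So~\eqref{eq:mse} gives $\EE(c_0-y)^2\le8\cdot4^{-m}$. Together with Lemma~\ref{lem:sample}(a) and (b), this yields
\[
\big(\EE(c_0-f(\xx)/R)^2\big)^{1/2}\le\frac{\sqrt8}{2^m}+\frac1{\sqrt n}+\frac{\pi/2}{2^m}\le\frac1{\sqrt n}+\frac5{2^m}.
\]
Square and integrate against $\mu$. By Fubini's theorem, some realisation of $\tth$ satisfies~\eqref{eq:rms}.

\emph{Step 4: gates and qubits.} Stage $j$ uses $k_j((4d+7)N_j+1)+k_j+1\le14dk_jN_j$ gates. Given $q$ qubits, split the stages into consecutive groups of at most $q$, and give each stage of a group its own qubit. Since $c_j=\sum_{i>j}s_i(h_i-h_{i-1})$, the gate $\Rx(-c_j/h_j)$ is a product of rotations, one for each earlier outcome $s_i$. For $i$ in the same group as $j$, replace that rotation by the two-qubit gate
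\[
\exp\Big(\I\,\frac{h_i-h_{i-1}}{2h_j}\,\mathtt Z_i\mathtt X_j\Big),
\]
and measure all qubits at the end of the group. Every gate applied after stage $i$ commutes with $\mathtt Z_i$, so the joint law of the outcomes is unchanged. Stage $j$ gains at most $mk_j\le k_jN_j$ gates. As $N_j\le k_j4^m2^{-j}$, the total is at most $C_0d\,4^m$ with $C_0:=15\sum_{j\ge1}k_j^22^{-j}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resources}]
Take $m:=\lceil\log_2(30\rho/\eta)\rceil$, so that $30\rho/\eta\le2^m<60\rho/\eta$. Let $n$ be the least multiple of $2^m$ with $n\ge(1+\eta/2)\rho^2$. By convexity, $(1+\eta/2)^{-1/2}\le1-\eta/6$ for $\eta\in[0,1]$. Hence $n^{-1/2}+5\cdot2^{-m}\le1/\rho$. The number of weights is
\[
dn+2^m\le d\big((1+\eta/2)\rho^2+120\rho/\eta\big)\le(1+\eta)d\rho^2,
\]
and the gate count follows from $4^m<3600\rho^2\eta^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{subsec:prooflower}

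After rescaling the output we may assume $R=1$. Note that $D<d(r+1)$. Equip $\TT^k=(\RR/2\pi\ZZ)^k$ with its Haar probability measure and set
\[
\Phi(\bm\xi):=\frac1k\sum_{j=1}^k\cos\xi_j.
\]
The hard targets are of the form $\Phi(T\Omega\xx)$, with $\Omega\in\RR^{k\times d}$ generic and $T$ large. The next proposition says that the circuit can do no better than an observer of $r$ integer combinations of the $k$ phases.

\begin{proposition}\label{prop:reduction}
Let $\phi$ be a probability density on $\RR^d$. Let $\Xi$ be a random element of $\TT^k$ whose density $p$ is a strictly positive trigonometric polynomial, and put
\[
\Delta^2:=\inf_{M\in\ZZ^{r\times k}}\EE\big[\Var(\Phi(\Xi)\mid M\Xi)\big],
\]
where $M\Xi$ is taken in $\TT^r$. For every $\delta>0$ there are $\Omega\in\RR^{k\times d}$, $T>0$ and $f\in\Ff_1$ such that $\inf_{\tth}\|f-g_{\tth}\|_\mu\ge\Delta-\delta$, where $\mu$ has density proportional to $p(T\Omega\xx)\phi(\xx)$.
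\end{proposition}

\begin{proof}
\emph{Step 1: the form of the output.} Let $\ww(\tth):=(w_e(\tth))_{e\le E}$, and let $V$ be the $D$-dimensional span of these vectors. Expand each gate of kind (ii) in matrix units and each gate of kind (iii) in the spectral projections of $\mathtt H_e$. This shows that both $g_{\tth}$ and $g_{\tth}^2$ have the form
\begin{equation}\label{eq:expansion}
\sum_{\ell\in\mathcal L}c_\ell(\tth)\,u_\ell(\xx)\,\E^{\I\,\omega_\ell(\ww(\tth))\cdot\xx}.
\end{equation}
Here $\mathcal L$ is finite, the $c_\ell$ are bounded on $\Theta$, the $u_\ell$ are bounded and measurable, and the maps $\omega_\ell\colon V\to\RR^d$ are linear. By allowing zero coefficients, we use the same $\mathcal L$, $u_\ell$ and $\omega_\ell$ for both functions. None of these depends on $\tth$.

\emph{Step 2: generic frequencies.} Choose $\Omega$ such that $\Omega^\top\mm\ne0$ for all $\mm\in\ZZ^k\setminus\{0\}$, and such that
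\begin{equation}\label{eq:generic}
(\Omega^\top\mm_0,\dots,\Omega^\top\mm_r)\notin\big\{(\omega_{\ell_0}(\ww),\dots,\omega_{\ell_r}(\ww)):\ww\in V\big\}
\end{equation}
for all linearly independent $\mm_0,\dots,\mm_r\in\ZZ^k$ and all $\ell_0,\dots,\ell_r\in\mathcal L$. To see that this is possible, note that the left-hand side of~\eqref{eq:generic} is a linear function of $\Omega$ that maps onto $\RR^{d(r+1)}$. The right-hand side is a subspace of dimension at most $D<d(r+1)$. So only countably many proper subspaces of $\RR^{k\times d}$ are excluded.

The first condition on $\Omega$ implies that
\begin{equation}\label{eq:weyl}
\lim_{T\to\infty}\int\Psi(T\Omega\xx)\phi(\xx)\D\xx=\int_{\TT^k}\Psi\qquad\text{for every continuous }\Psi.
\end{equation}
For characters this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

\emph{Step 3: resonances have rank at most $r$.} Let $\Sigma\subset\ZZ^k$ be the finite set of frequencies that occur in $p$ or in $\Phi p$. Given $T$ and $\tth$, call $\mm\in\Sigma$ \emph{resonant} if $|T\Omega^\top\mm+\omega_\ell(\ww(\tth))|\le\sqrt T$ for some $\ell\in\mathcal L$.

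Suppose that $r+1$ linearly independent vectors are resonant. Taking $\ww=-\ww(\tth)/T$, we see that the point on the left of~\eqref{eq:generic} lies within $\sqrt{(r+1)/T}$ of one of the subspaces on the right. Only finitely many such points and subspaces arise from $\Sigma$ and $\mathcal L$, and their distances are positive. So this cannot happen once $T\ge T_0$, where $T_0$ does not depend on $\tth$.

For $T\ge T_0$, the subgroup $\Lambda=\Lambda(T,\tth)$ of $\ZZ^k$ generated by the resonant vectors thus has rank at most $r$. It is generated by the rows of some $M\in\ZZ^{r\times k}$. Since $\Sigma$ is finite, only finitely many subgroups $\Lambda$ occur.

\emph{Step 4: projection.} Let $\Pi$ be conditional expectation given $M\bm\xi$ under Haar measure. It keeps the characters with frequency in $\Lambda$ and annihilates the others, and $\Pi p\ge\min p>0$. A vector $\mm\in\Sigma\setminus\Lambda$ is not resonant. By~\eqref{eq:expansion} and the Riemann--Lebesgue lemma for the finitely many functions $u_\ell\phi$, the integrals of $g_{\tth}$ and of $g_{\tth}^2$ against $\E^{\I\mm\cdot T\Omega\xx}\phi(\xx)$ are then $o(1)$ as $T\to\infty$, uniformly in $\tth$. With all functions on $\TT^k$ evaluated at $T\Omega\xx$, it follows that
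\begin{align*}
\int(\Phi-g_{\tth})^2p\,\phi\,\D\xx
&=\int\Big(\Phi^2p-2g_{\tth}\,\Pi(\Phi p)+g_{\tth}^2\,\Pi p\Big)\phi\,\D\xx+o(1)\\
&\ge\int\Big(\Phi^2p-\frac{(\Pi(\Phi p))^2}{\Pi p}\Big)\phi\,\D\xx+o(1).
\end{align*}
The inequality comes from minimising the quadratic in $g_{\tth}(\xx)$ pointwise.

The last bracket is one of finitely many continuous functions on $\TT^k$. By Bayes' formula, $\EE[\Phi(\Xi)\mid M\Xi]=(\Pi(\Phi p)/\Pi p)(\Xi)$. The Haar integral of the bracket is therefore $\EE[\Var(\Phi(\Xi)\mid M\Xi)]\ge\Delta^2$. By~\eqref{eq:weyl}, which also shows that the normalising constant of $\mu$ tends to one,
\[
\liminf_{T\to\infty}\ \inf_{\tth}\|\Phi(T\Omega\,\cdot)-g_{\tth}\|_\mu\ge\Delta.
\]

\emph{Step 5: an integrable target.} Fix a large $T$ and let $f_\sigma(\xx):=\E^{-|\xx|^2/\sigma^2}\Phi(T\Omega\xx)$. Its Fourier transform is an average of $2k$ translates of a Gaussian probability density, so $f_\sigma\in\Ff_1$. By dominated convergence, $f_\sigma\to\Phi(T\Omega\,\cdot)$ in $L^2(\mu)$ as $\sigma\to\infty$. Take $f=f_\sigma$ with $\sigma$ large.
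\end{proof}

For the sharp constant, we concentrate each phase near $\{0,\pi\}$. Integer combinations of phases then become parities of coin tosses.

\begin{lemma}\label{lem:parity}
There is an absolute constant $C_1$ such that for every $r\ge2$ there is a random variable $t\in(-1,1)$ with the following property. Given $t$, let $Z_1,\dots,Z_k\in\FF_2$ be independent with $\EE[(-1)^{Z_j}\mid t]=t$. Then, for all $k$ and all $M\in\FF_2^{r\times k}$,
\[
\EE\big[\Var(t\mid MZ)\big]\ge\frac1r\Big(1-\frac{C_1}{\ln r}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau^2:=(\ln r)/(2r)<1/4$, and let $t$ have density $\psi(t)=\tau^{-1}\cos^2(\pi t/(2\tau))$ on $[-\tau,\tau]$. Let $s\le r$ be the rank of $M$. After row operations and a permutation of the coins, observing $MZ$ is equivalent to observing
\[
Y=Z'+PZ''\in\FF_2^s,
\]
where $Z'=(Z_1,\dots,Z_s)$, the vector $Z''$ holds the remaining coins, and $P$ is a binary matrix. We compare $Y$ with $\widetilde Y:=Z'+PU$, where $U$ is uniform on $\FF_2^{k-s}$ and independent of $(t,Z)$.

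Write $|\cdot|$ for Hamming weight. For $\bm u\in\FF_2^s$,
\[
\EE[(-1)^{\bm u\cdot Y}\mid t]=t^{|\bm u|+|P^\top\bm u|},\qquad
\EE[(-1)^{\bm u\cdot\widetilde Y}\mid t]=t^{|\bm u|}\,\mathbf 1_{\{P^\top\bm u=0\}}.
\]
These coefficients differ by at most $\tau^{|\bm u|+1}$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:tv}
\sum_{\bm y\in\FF_2^s}\big|\PP(Y=\bm y\mid t)-\PP(\widetilde Y=\bm y\mid t)\big|\le\Big(\sum_{\bm u}\tau^{2|\bm u|+2}\Big)^{1/2}=\tau(1+\tau^2)^{s/2}\le\tau r^{1/4}.
\end{equation}

We now use the van Trees inequality~\cite{GillLevit}. It applies to an observation with finitely many values, whose probabilities are positive and smooth in $t$ with Fisher information $\mathcal I(t)$, and to a $C^1$ prior density $\psi$ that vanishes at both ends of its interval. It states that every estimator $\widehat t$ satisfies
\[
\EE(\widehat t-t)^2\ge\Big(\EE\,\mathcal I(t)+\int\frac{(\psi')^2}{\psi}\Big)^{-1}.
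\]
For the observation $(Z',U)$ we have $\mathcal I(t)=s/(1-t^2)$, and $\int(\psi')^2/\psi=\pi^2/\tau^2$.

Let $\chi(\bm y):=\EE[t\mid Y=\bm y]\in[-\tau,\tau]$. Then $\chi(\widetilde Y)$ is an estimator based on $(Z',U)$, and $(\chi-t)^2\le4\tau^2$. By~\eqref{eq:tv},
\[
\EE(\chi(Y)-t)^2\ge\EE(\chi(\widetilde Y)-t)^2-4\tau^3r^{1/4}\ge\frac1r\Big(\frac1{1-\tau^2}+\frac{2\pi^2}{\ln r}\Big)^{-1}-\frac{\sqrt2\,(\ln r)^{3/2}}{r^{5/4}}.
\]
The right-hand side is $r^{-1}(1-\mathcal O(1/\ln r))$, with an absolute implied constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Apply Proposition~\ref{prop:reduction} with $\phi$ the density of $\mu$, $p\equiv1$ and $k=2r$. The group generated by the rows of any $M\in\ZZ^{r\times k}$ contains at most $r$ of the standard basis vectors. So conditioning on $M\Xi$ annihilates at least $r$ of the orthogonal terms $k^{-1}\cos\xi_j$ and keeps the others. Each term has squared norm $1/(2k^2)$, whence $\Delta^2\ge r/(2k^2)=1/(8r)$.

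(b) Take $t$ and $Z$ from Lemma~\ref{lem:parity}. Let $\zeta_1,\dots,\zeta_k\in\TT$ be i.i.d.\ and independent of $(t,Z)$, with density $k^{-1}+(1-k^{-1})\mathcal K_k$, where $\mathcal K_k$ is the Fej\'er kernel of order $k$. The density of $\Xi:=\pi Z+\bm\zeta$ is a finite mixture of translates of the density of $\bm\zeta$. It is therefore a strictly positive trigonometric polynomial.

For any $M\in\ZZ^{r\times k}$, the variable $M\Xi$ is a function of $(MZ\bmod2,\ \bm\zeta)$. Since $\bm\zeta$ is independent of $(t,Z)$,
\[
\EE\big[\Var(t\mid M\Xi)\big]\ge\EE\big[\Var(t\mid MZ\bmod2)\big]\ge\frac1r\Big(1-\frac{C_1}{\ln r}\Big)=:\Delta_0^2.
\]
We may assume that the last quantity is positive, as otherwise there is nothing to prove. From $\cos\Xi_j=(-1)^{Z_j}\cos\zeta_j$ we get
\[
\|\Phi(\Xi)-t\|_{L^2}\le k^{-1/2}+\|1-\cos\zeta_1\|_{L^2}=:\delta_k,
\]
and $\delta_k\to0$ as $k\to\infty$. The $L^2$-distance to the subspace of $M\Xi$-measurable variables is $1$-Lipschitz, so $\Delta\ge\Delta_0-\delta_k$. Apply Proposition~\ref{prop:reduction} with $\phi$ the uniform density on $[0,1]^d$, and let $k\to\infty$ and $\delta\to0$.
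\end{proof}

\subsection{Proof of Corollary~\ref{cor:sharp} and Proposition~\ref{prop:bits}}\label{subsec:proofrest}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound follows from Corollary~\ref{cor:resources} with $\eta=16/\sqrt\rho$ and from Jensen's inequality. Conversely, suppose that a circuit satisfies~\eqref{eq:accurate}. Theorem~\ref{thm:lower}(a) gives $r\ge\rho^2/8\ge\rho$. In particular $r\ge2$ and $D\ge dr$. Part (b) then gives $r\ge(1-C_1/\ln\rho)\rho^2$. The claims follow from $D\le E$ and, for a circuit with $W$ weights, from $D\le W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bits}]
Fix $R'\in(0,R)$. For large $\sigma$, the function $f(\xx):=R\,\E^{-|\xx|^2/\sigma^2}\cos x_1\in\Ff_R$ takes every value in $[-R',R']$ on the segment from $0$ to $(\pi,0,\dots,0)$. Send each such value to the first point of the segment at which it is attained, and let $\mu$ be the image of the uniform law. Then $f$ is uniformly distributed on $[-R',R']$ under $\mu$.

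For fixed $\tth$, the output lies in a set of at most $L:=2^{qS}$ numbers that does not depend on $\xx$. The distance from $f$ to this set exceeds $z$ with $\mu$-probability at least $1-Lz/R'$. Hence
\[
\varepsilon^2\ge\int_0^{R'/L}2z\Big(1-\frac{Lz}{R'}\Big)\D z=\frac{(R')^2}{3L^2}.
\]
Letting $R'\uparrow R$ completes the proof.
\end{proof}

\end{document}
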